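\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{Definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sums of regular Cantor sets with compact sets]{Sums of regular Cantor sets with compact sets: exceptional parameters, smoothness, and intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\{C_\lambda\}$ be a family of dynamically defined Cantor sets whose dimension has non-zero derivative, and let $K\subset\R$ be compact. We show that the parameters for which $C_\lambda+K$ has zero Lebesgue measure form a set of Hausdorff dimension at most $\sup_\lambda (1-\dimH K)/\dimH C_\lambda$. This holds for all $C^2$ families, which strengthens a theorem of Damanik and Gorodetski. It also holds for $C^{1+\alpha}$ families under a condition on the parameter dependence, and in this class the bound is optimal. Without such a condition, even the almost everywhere statement fails for every $\alpha<1$. Finally, for every finite $r$ we construct a $C^r$ family for which $C_\lambda+K$ is a Cantor set of positive measure for almost every $\lambda$.
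\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sums of dynamically defined Cantor sets with compact sets}

Arithmetic sums of Cantor sets describe homoclinic tangencies of surface diffeomorphisms \cite{PaTa} and spectra of separable Schr\"odinger operators \cite{DG,DGS}. In both settings the Cantor sets come from expanding maps that depend on a parameter.

\begin{Definition}
Let $I_1,\dots,I_l$, $l\ge2$, be disjoint compact intervals with convex hull $I$, and let $\Phi$ map each of them diffeomorphically onto $I$, with $|\Phi'|>1$. The set $\bigcap_n\Phi^{-n}(I)$ is called a dynamically defined Cantor set. For real $r>1$, a $C^r$ family $\{C_\lambda\}_{\lambda\in J}$ over an open interval $J$ is given by such maps $\Phi_\lambda$, where the intervals move continuously and $\Phi_\lambda(x)$ is jointly $C^r$ in $(x,\lambda)$ on a neighborhood of its domain.
\end{Definition}

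All our families satisfy
\begin{equation}\label{e.der}
\frac{d}{d\lambda}\dimH C_\lambda\ne0\quad\text{for all }\lambda\in J.
\end{equation}
Given a non-empty compact set $K\subset\R$, we study the \emph{exceptional set}
$$
E=\{\lambda\in J:\Leb(C_\lambda+K)=0\}
$$
in the regime
\begin{equation}\label{e.sum}
\dimH C_\lambda+\dimH K>1\quad\text{for all }\lambda\in J.
\end{equation}

Peres and Solomyak \cite{PeSo} proved that $\Leb(E)=0$ for homogeneous self-similar families, and Gorodetski and Northrup \cite{GN} treated nearly affine ones. Damanik and Gorodetski \cite[Theorem~1.1]{DG} proved it for every $C^2$ family satisfying \eqref{e.der} and \eqref{e.sum}. They conjectured \cite[Remark~1.2]{DG} that $C^{1+\alpha}$ smoothness suffices, perhaps with an additional hypothesis on how $\Phi$ and $\partial_x\Phi$ depend on $\lambda$.

More is known in special cases. For homogeneous families, Peres and Schlag \cite{PeSch} bounded $\dimH E$ by $2-\inf\dimH C_\lambda-\dimH K$. If in addition $K$ is dynamically defined, Shmerkin \cite{Shm} obtained $\dimH E=0$. Algom, Rodriguez Hertz and Wang \cite{ARW} recently removed the parameter altogether for Cantor sets that are not $C^2$-conjugate to linear ones, provided that $K$ is self-conformal or Ahlfors regular.

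Here $K$ is arbitrary, and we assume neither linearity nor non-linearity. Let $S$ be the shift on $\Omega=\{1,\dots,l\}^\N$, and let $\pi_\omega(\lambda)\in C_\lambda$ be the point with itinerary $\omega$. By the implicit function theorem in $C(\Omega)$, the derivative $\pi_\omega'(\lambda)$ exists and is jointly continuous. For $\omega\ne\tilde\omega$ with the same first symbol, set
$$
D_{\omega,\tilde\omega}(\lambda)=\log\left|\frac{\Phi_\lambda(\pi_\omega(\lambda))-\Phi_\lambda(\pi_{\tilde\omega}(\lambda))}{\pi_\omega(\lambda)-\pi_{\tilde\omega}(\lambda)}\right|,
\qquad
D_{\omega,\omega}(\lambda)=\log|\partial_x\Phi_\lambda(\pi_\omega(\lambda))|.
$$

\begin{Definition}
A family is tame if $\frac{d}{d\lambda}D_{\omega,\tilde\omega}(\lambda)$ exists and is jointly continuous in $(\omega,\tilde\omega,\lambda)$, the diagonal $\omega=\tilde\omega$ included.
\end{Definition}

Every $C^2$ family is tame, because the difference quotient above is equal to $\int_0^1\partial_x\Phi_\lambda(u\pi_\omega+(1-u)\pi_{\tilde\omega})\,du$. Our main result is the following.

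\begin{theorem}\label{t.main}
Let $\{C_\lambda\}_{\lambda\in J}$ be a $C^2$ family, or more generally a tame $C^{1+\alpha}$ family with $\alpha>0$, that satisfies \eqref{e.der}. Then for every non-empty compact set $K\subset\R$,
$$
\dimH E\le\sup_{\lambda\in J}\frac{1-\dimH K}{\dimH C_\lambda}.
$$
\end{theorem}

\begin{remark}
Under \eqref{e.sum} the bound is less than one on each compact subinterval of $J$, so Theorem~\ref{t.main} contains \cite[Theorem~1.1]{DG}. With $s=\inf\dimH C_\lambda$ and $t=\dimH K$, it gives $E$ codimension at least $(s+t-1)/s$, where \cite{PeSch} gives $s+t-1$. It is therefore an improvement even for middle-$\alpha$ Cantor sets. In particular, $\dimH E=0$ whenever $\dimH K=1$.
\end{remark}

\subsection{Optimality}

One could hope for a smaller exceptional set, a weaker hypothesis, or a stronger conclusion. The next three theorems take up these possibilities in turn.

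\begin{theorem}\label{t.sharp}
Let $s,t\in(0,1)$ with $s+t>1$, and put $\theta=(1-t)/s$. Suppose that either
\begin{itemize}
\item[(a)] $1<r<1/(1-\theta)$ and $0<\gamma<\min(\theta,1/r)$, or
\item[(b)] $r=2$, $\theta>1-t/2$ and $0<\gamma<(1-s)\theta$.
\end{itemize}
Then there are a compact set $K$ with $\dimH K=t$ and a tame $C^r$ family satisfying \eqref{e.der}, with $\dimH C_\lambda$ uniformly as close to $s$ as desired, such that $\dimH E\ge\gamma$.
\end{theorem}

Taking $r$ close to one in (a), we see that the bound in Theorem~\ref{t.main} cannot be lowered for any such pair $(s,t)$. Letting $s\to0$ in (b), we see that even for $C^2$ families there is no better bound in terms of $\theta$ when $\theta>1/2$.

Next, the conjecture of \cite{DG} is false if no additional hypothesis is imposed.

\begin{theorem}\label{t.holder}
For every $\alpha\in(0,1)$ there are a $C^{1+\alpha}$ family and a compact set $K$, satisfying \eqref{e.der} and \eqref{e.sum}, such that $\Leb(C_\lambda+K)=0$ for almost every $\lambda\in J$.
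\end{theorem}

Moreira and Yoccoz \cite{MY} proved that the sum of a generic pair of dynamically defined Cantor sets of total dimension greater than one contains an interval, although individual pairs may fail to do so \cite{Sa}. For arbitrary $K$, the failure can occur at almost every parameter.

\begin{theorem}\label{t.interval}
For every integer $r\ge2$ there are a $C^r$ family and a compact set $K$, satisfying \eqref{e.der} and \eqref{e.sum}, such that for almost every $\lambda\in J$ the set $C_\lambda+K$ has positive Lebesgue measure and contains no interval.
\end{theorem}

The table summarizes the situation for arbitrary compact $K$ under \eqref{e.der} and \eqref{e.sum}.

\begin{center}
\small
\begin{tabular}{|l|l|l|}
\hline
Family & Earlier work & This paper\\
\hline
homogeneous & $\dimH E\le 2-s-t$ \cite{PeSch} & $\dimH E\le(1-t)/s$\\
\hline
$C^2$ & $\Leb(E)=0$ \cite{DG} & the same bound; intervals may be absent\\
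\hline
tame $C^{1+\alpha}$ & conjecture in \cite{DG} & the same bound, which is optimal\\
\hline
general $C^{1+\alpha}$ & conjecture in \cite{DG} & $E$ may have full measure\\
\hline
\end{tabular}
\end{center}

\begin{remark}
We do not determine the optimal bound for each pair $(s,t)$ within the class of $C^2$ families. Our examples have finite smoothness, so it remains possible that for analytic families $\dimH E=0$ and almost every sum contains an interval. Tameness is a condition along the moving points $\pi_\omega(\lambda)$, and we do not know whether smoothness in $\lambda$ at fixed $x$ could replace it.
\end{remark}

The proof of Theorem~\ref{t.main}, in Section~\ref{s.proof}, replaces the usual $L^2$ estimate by an $L^q$ estimate with $q$ close to one. A parameter set of dimension $\gamma$ branches at a proportion $\gamma$ of all scales, and each branching, however slight, lets us use the full entropy of one scale of $C_\lambda$. This leads to the condition $\gamma s+t>1$. That branching can take the place of dimension also underlies the recent projection theorem for uniformly perfect measures of Orponen and Shmerkin \cite{OS} and of Cohen, Shmerkin, Wang and Zakharov \cite{CSWZ}; we do not use their results. Our induction on scales is a form of Dolgopyat's method \cite{Do}, with a norm like that of Dyatlov and Jin \cite{DJ}. The examples are built in Section~\ref{s.examples}. Their use of arithmetic progressions at widely separated scales goes back to Kaufman and Mattila \cite{KM}.

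\section{The Dimension of the Exceptional Set}\label{s.proof}

We write $X\lesssim Y$ if $X$ is at most a constant times $Y$, and $X\asymp Y$ if also $Y\lesssim X$.

\subsection{A Transversal Subfamily}

We first turn \eqref{e.der} into a statement about the relative velocities of points of $C_\lambda$. The tangency argument below is taken from \cite{DG}, and the derivation of transversality from a varying Lyapunov exponent follows \cite{DGS}.

\begin{lemma}\label{l.sub}
In the setting of Theorem~\ref{t.main}, let $\lambda_0\in J$, $s=\dimH C_{\lambda_0}$ and $\eps\in(0,1)$. There are a compact interval $J_0$ with $\lambda_0$ in its interior, an integer $M\ge6^{1/\eps}$, an alphabet $\mathcal B$ with $b\ge M^s$ letters, $C^1$ functions $x_\omega(\lambda)\in C_\lambda$ indexed by $\omega\in\mathcal B^\N$, and positive $C^1$ functions $\rho_w(\lambda)$ indexed by finite words over $\mathcal B$, such that uniformly on $J_0$:
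\begin{itemize}
\item[(i)] $|x_\omega'-x_{\tilde\omega}'|\asymp\rho_w$, where $w$ is the longest common prefix of $\omega\ne\tilde\omega$;
\item[(ii)] $M^{-1-\eps}\le\rho_{wa}/\rho_w\le M^{-1}$ for every $a\in\mathcal B$;
\item[(iii)] $|(\log\rho_w)'|\lesssim|w|+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varphi_\lambda(\omega)=D_{\omega,\omega}(\lambda)$. Let $m$ be the equilibrium state of $-s\varphi_{\lambda_0}$, let $h$ be its entropy, and let $\chi(\lambda)=\int\varphi_\lambda\,dm$. By Bowen's formula and the variational principle, $\chi(\lambda)\dimH C_\lambda\ge h$, with equality at $\lambda_0$. The derivative of the left-hand side therefore vanishes at $\lambda_0$, and \eqref{e.der} gives $\chi'(\lambda_0)\ne0$.

By the Shannon--McMillan--Breiman theorem, the ergodic theorem and uniform continuity, there is for large $p$ a set $\mathcal B$ of at least $e^{p(h-o(1))}$ words of length $p$ on whose cylinders
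\begin{equation}\label{e.birk}
\frac1p\sum_{j<p}\varphi_\lambda\circ S^j=\chi(\lambda_0)+o(1),\qquad
\frac1p\sum_{j<p}\partial_\lambda\varphi_\lambda\circ S^j=\chi'(\lambda_0)+o(1).
\end{equation}
This holds at $\lambda_0$, and hence on a neighborhood $J_0$ depending on $p$. Fix a large $p$ and put $M=\lfloor e^{(1-\eps/3)p\chi(\lambda_0)}\rfloor$. Then $M\ge6^{1/\eps}$ and $b\ge M^s$.

Regard $\mathcal B^\N$ as a subset of $\Omega$. If $\omega,\tilde\omega\in\mathcal B^\N$ share exactly $k$ initial blocks, then
\begin{equation}\label{e.tele}
-\log|\pi_\omega-\pi_{\tilde\omega}|=\sum_{j<kp}D_{S^j\omega,S^j\tilde\omega}-\log|\pi_{S^{kp}\omega}-\pi_{S^{kp}\tilde\omega}|.
\end{equation}
The last term has bounded derivative. By tameness, $D'_{S^j\omega,S^j\tilde\omega}-\partial_\lambda\varphi_\lambda(S^j\omega)$ tends to zero uniformly as $kp-j\to\infty$. So the derivative of \eqref{e.tele} is $\sum_{j<kp}\partial_\lambda\varphi_\lambda(S^j\omega)+o(k)$. By \eqref{e.birk}, there is $k_0$ such that
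$$
|\pi_\omega'-\pi_{\tilde\omega}'|\asymp k\,|\pi_\omega-\pi_{\tilde\omega}|\qquad\text{whenever }k\ge k_0.
$$

Fix $u\in\mathcal B^{k_0}$ and two sequences $\omega^1,\omega^2\in\Omega$ with different first symbols, and set
$$
x_\omega=\pi_{u\omega},\qquad \rho_w=(|w|+1)\,|\pi_{uw\omega^1}-\pi_{uw\omega^2}|.
$$
Bounded distortion gives (i). As the distortion constant does not depend on $p$, it also gives $\rho_{wa}/\rho_w=e^{-p(\chi(\lambda_0)+o(1))}$, which implies (ii). Since $D'$ is bounded, telescoping as in \eqref{e.tele} gives (iii).
\end{proof}

\subsection{A Tree of Parameters}

By a \emph{tree} we mean a collection of closed $M$-adic intervals, called cells, that starts with $[0,1]$ at level $0$ and in which each cell has either one child or two non-adjacent children. It carries the probability measure $\nu$ that divides the mass of each cell equally among its children. We write $\nu_Q$ for the normalized restriction of $\nu$ to a cell $Q$. For $\lambda$ in the support of $\nu$, let $Q_k(\lambda)$ be the cell of level $k$ containing $\lambda$, and let $N_n(\lambda)$ be the number of $k<n$ for which $Q_k(\lambda)$ has only one child.

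\begin{lemma}\label{l.tree}
Let $X\subset[0,1]$ be a Borel set with $\dimH X>\gamma>0$, and let $M\ge6^{1/\eps}$. Then there is a tree with $\nu(X)=1$ and $N_n(\lambda)\le(1-\gamma+\eps)n+O(1)$, uniformly in $\lambda$ and $n$.
\end{lemma}

\begin{proof}
By Frostman's lemma \cite[Theorem~8.8]{Mat}, a compact subset of $X$ carries a probability measure $\nu_0$ with $\nu_0(Q)\lesssim|Q|^\gamma$ for all intervals $Q$. Given a cell $Q$, take the heaviest of its $M$ subintervals. If its mass is at least $\nu_0(Q)/6$, make it the only child. Otherwise it carries, together with its neighbors, less than half of the mass of $Q$. In that case keep it, and also keep a non-adjacent subinterval of mass at least $\nu_0(Q)/2M$.

All cells have positive $\nu_0$-measure, so $\nu$ lives on the support of $\nu_0$. The bound on $N_n$ follows from $6^{-n}M^{-(n-N_n(\lambda))}\le\nu_0(Q_n(\lambda))\lesssim M^{-\gamma n}$.
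\end{proof}

\subsection{A Decoupling Inequality}

Write $\tau_yh=h(\cdot-y)$ and $\hat h(\xi)=\int e^{-i\xi x}h(x)\,dx$. For $0<\beta<1$, let $L^q_\beta$ be the space of $h\in L^q(\R)$ with $\hat h$ supported in $[1,1+\beta]$. Bernstein's inequality, applied to $h$ and to $e^{-ix}h(x)$, gives
\begin{equation}\label{e.bern}
\|\tau_yh-h\|_q\le2|y|\,\|h\|_q,\qquad\|\tau_yh-e^{-iy}h\|_q\le\beta|y|\,\|h\|_q\qquad(h\in L^q_\beta).
\end{equation}

\begin{prop}\label{p.dec}
Given integers $M,b\ge2$ and numbers $A\ge1$, $\eps>0$, there are $\kappa,\beta\in(0,1)$ with the following property, where $q=1+\kappa$.

Let $\mathcal G\subset C^1[0,1]$ be a finite set of real functions. Let $\mathcal P_0,\dots,\mathcal P_n$ be partitions of $\mathcal G$ such that $\mathcal P_0$ consists of singletons, $\mathcal P_n=\{\mathcal G\}$, and each atom of $\mathcal P_l$ is a union of at most $b$ atoms of $\mathcal P_{l-1}$. Assume that
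\begin{equation}\label{e.trans}
A^{-1}M^l\le|g'-\tilde g'|\le AM^l\quad\text{on }[0,1]
\end{equation}
whenever $g\ne\tilde g$ and $l$ is the first level at which they share an atom. Then for every tree and all $h_g\in L^q_\beta$,
$$
\int\Big\|\sum_{g\in\mathcal G}\tau_{g(\lambda)}h_g\Big\|_q^q\,b^{-\kappa N_n(\lambda)}\,d\nu(\lambda)\lesssim e^{\eps\kappa n}\sum_{g\in\mathcal G}\|h_g\|_q^q.
$$
The implied constant depends only on $M,b,A,\eps$.
\end{prop}

\begin{proof}
Let $L$ be a large integer, $\kappa=L^{-3}$ and $\beta=\kappa M^{-L}$. In this proof the constants in $O(\cdot)$ depend only on $M,b,A$. Let $d$ be the least integer with $AM^{-d}\le\kappa^2$, so that $d=O(\log L)$. Put $\mathcal P_l=\mathcal P_0$ for $l<0$ and $\mathcal P_l=\mathcal P_n$ for $l>n$.

For each atom $P$ choose $g_P\in P$, and let $H_P(\lambda)=\sum_{g\in P}\tau_{g(\lambda)-g_P(\lambda)}h_g$. This is a Lipschitz map from $[0,1]$ to $L^q_\beta$. For a cell $Q$, let
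$$
\|H\|_Q=\sup_{\lambda\in Q}\|H(\lambda)\|_q+\kappa^{-1}|Q|\,\Lip(H|_Q),
$$
and define
$$
Z_k=\int\sum_{P\in\mathcal P_{k-d}}\|H_P\|_{Q_k(\lambda)}^q\,b^{-\kappa N_k(\lambda)}\,d\nu(\lambda).
$$
Then $Z_0=\sum\|h_g\|_q^q$. We will prove that
\begin{equation}\label{e.step}
Z_{k+L}\le L^{O(\kappa)}Z_k.
\end{equation}
The proposition follows by iterating \eqref{e.step} until $k\ge n+d$, with $L$ so large that $O(\log L)/L\le\eps$.

\smallskip
\emph{Step 1: reduction to a scalar inequality.} Fix a cell $Q$ of level $k$ and an atom $P\in\mathcal P_{k+L-d}$. Let $P_j$ be the atoms of $\mathcal P_{k-d}$ inside $P$; there are at most $b^L$ of them. With $g_j=g_{P_j}-g_P$ we have $H_P=\sum_j\tau_{g_j}H_{P_j}$ and $|g_j'|\le\kappa^2M^{k+L}$. Put $B=\sum_j\|H_{P_j}\|_Q$. By H\"older's inequality,
\begin{equation}\label{e.B}
B^q\le b^{L\kappa}\sum_j\|H_{P_j}\|_Q^q\le2\sum_j\|H_{P_j}\|_Q^q.
\end{equation}
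On a cell $Q'\subset Q$ of level $k+L$, the first bound in \eqref{e.bern} gives
$$
|Q'|\,\Lip(H_P|_{Q'})\le(2\kappa^2+\kappa M^{-L})B\le3\kappa^2B.
$$

Fix $\lambda_*\in Q$, and put $u_j=\tau_{g_j(\lambda_*)}H_{P_j}(\lambda_*)$ and $\phi_j(\lambda)=e^{-i(g_j(\lambda)-g_j(\lambda_*))}$. For $\lambda\in Q$ we have $\|H_{P_j}(\lambda)-H_{P_j}(\lambda_*)\|_q\le\kappa\|H_{P_j}\|_Q$ and $|g_j(\lambda)-g_j(\lambda_*)|\le M^L$. So the second bound in \eqref{e.bern} gives $\|H_P(\lambda)-\sum_j\phi_j(\lambda)u_j\|_q\le2\kappa B$. Altogether,
\begin{equation}\label{e.freeze}
\|H_P\|_{Q_{k+L}(\lambda)}\le\Big\|\sum_j\phi_j(\lambda)u_j\Big\|_q+8\kappa B.
\end{equation}

Put $N=N_{k+L}-N_k$. We claim that for all complex numbers $z_j$,
\begin{equation}\label{e.scalar}
\int\Big|\sum_jz_j\phi_j\Big|^q\,b^{-\kappa N}\,d\nu_Q\le L^{O(\kappa)}\sum_j|z_j|^q.
\end{equation}
Granting this, take $z_j=u_j(x)$ and integrate in $x$. By \eqref{e.B}, \eqref{e.freeze} and Minkowski's inequality,
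$$
\int\|H_P\|_{Q_{k+L}(\lambda)}^q\,b^{-\kappa N}\,d\nu_Q\le\big(L^{O(\kappa)}+16\kappa\big)^q\sum_j\|H_{P_j}\|_Q^q.
$$
Since $N_k$ is constant on $Q$, summing over $P$ and $Q$ yields \eqref{e.step}.

\smallskip
\emph{Step 2: proof of \eqref{e.scalar}.} After multiplying each $\phi_j$ by a unimodular constant, we may assume that $z=(z_j)$ is a probability vector. Let $\mathcal H(z)\le L\log b$ be its entropy. By Jensen's inequality,
\begin{equation}\label{e.jensen}
\sum_jz_j^q\ge e^{-\kappa\mathcal H(z)}\ge1-1/L.
\end{equation}
Let $F=\sum z_j\phi_j$, so that $|F|\le1$. If $\int|F|\,d\nu_Q\le1-1/L$, we are done. Otherwise write $F=|F|\Psi$ with $|\Psi|=1$. Then
$$
\sum_jz_j\int|\phi_j-\Psi|^2\,d\nu_Q=2-2\int|F|\,d\nu_Q<2/L.
$$

Let $d_0\le d$ be the least integer with $AM^{-d_0}\le1$, and let $c=A^{-1}M^{-d_0-1}$. Call $j$ \emph{good} at $\lambda$ if $\int|\phi_j-\Psi|^2\,d\nu_R\le c^2/200$ for every cell $R$ with $\lambda\in R\subset Q$, and \emph{bad} otherwise. Doob's maximal inequality gives
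\begin{equation}\label{e.bad}
\int\sum_{j\text{ bad at }\lambda}z_j\,d\nu_Q(\lambda)=O(1/L).
\end{equation}

Suppose that $P_j$ and $P_{j'}$ first share an atom at a level $l\ge k$, and that $R=Q_{l+d_0}(\lambda)$ has two children. By \eqref{e.trans}, $g_j-g_{j'}$ is monotone, varies by at most $1$ on $R$, and varies by at least $c$ across the gap between the children. So the values of $\phi_j\overline{\phi_{j'}}$ on one child are at distance at least $c/2$ from its values on the other. Consequently $|\phi_j-\phi_{j'}|\ge c/4$ throughout one of the children, and $\int|\phi_j-\phi_{j'}|^2\,d\nu_R\ge c^2/32$. Thus $j$ and $j'$ cannot both be good at $\lambda$.

It follows that two indices that are good at $\lambda$ can first share an atom only at a level $l$ for which either $l<k$ or $Q_{l+d_0}(\lambda)$ has one child. At most $d+N(\lambda)+1$ of the levels $l\in(k-d,k+L-d]$ are of this kind. Hence at most $b^{\,d+N(\lambda)+1}$ indices are good at $\lambda$, and
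$$
\mathcal H(z)\le\log2+(d+N(\lambda)+1)\log b+L\log b\sum_{j\text{ bad at }\lambda}z_j.
$$
Integrating and using \eqref{e.bad}, we get $\mathcal H(z)\le\log b\int N\,d\nu_Q+O(\log L)$. Finally, $\kappa N=O(L^{-2})$, and $e^{-y}\le1-y+y^2$ for $y\ge0$. Therefore
$$
\int b^{-\kappa N}\,d\nu_Q\le\exp\Big(-\kappa\log b\int N\,d\nu_Q+O(L^{-4})\Big)\le L^{O(\kappa)}e^{-\kappa\mathcal H(z)}.
$$
Together with \eqref{e.jensen} and $|F|\le1$, this proves \eqref{e.scalar}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The function $\lambda\mapsto\Leb(C_\lambda+K)$ is upper semicontinuous, so $E$ is a Borel set. Fix $\lambda_0\in J$, and put $s=\dimH C_{\lambda_0}$ and $t=\dimH K$. It suffices to show that whenever $(1-t)/s<\gamma<1$, there is a neighborhood $J_0$ of $\lambda_0$ with $\dimH(E\cap J_0)\le\gamma$.

Choose $\eps>0$ with $s\gamma-4\eps>1-t$, apply Lemma~\ref{l.sub}, and rescale $J_0$ to $[0,1]$. Suppose that $\dimH(E\cap J_0)>\gamma$, and let $\nu$ be the measure on $E\cap J_0$ given by Lemma~\ref{l.tree}. Let $\mu_\lambda$ be the image under $\omega\mapsto x_\omega(\lambda)$ of the uniform Bernoulli measure $d\omega$ on $\mathcal B^\N$. We claim that there are $q=1+\kappa$ and $\beta$ such that
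\begin{equation}\label{e.smooth}
\int\|\mu_\lambda*h\|_q^q\,d\nu(\lambda)\lesssim\xi^{-(s\gamma-3\eps)\kappa}\|h\|_q^q
\end{equation}
for all large $\xi$ and all $h\in L^q$ with $\hat h$ supported in $[\xi,(1+\beta)\xi]$.

Let $n=\lceil\log_M\xi\rceil$. It is enough to prove \eqref{e.smooth} with $\nu_Q$ in place of $\nu$, uniformly over the cells $Q$ of level $\lceil\log_Mn\rceil$. Fix $\lambda_Q\in Q$ and put
$$
l(w)=\big\lceil\log_M\big(\xi\,|Q|\,\rho_w(\lambda_Q)\big)\big\rceil.
$$
By (ii), $l(wa)\le l(w)-1$. Let $\mathcal W$ be the set of words $w$ with $l(w)\le0$ that have no proper prefix with this property. Again by (ii),
$$
(1-\eps)n-O(\log n)\le|w|\le l(\emptyset)\le n\qquad(w\in\mathcal W).
$$
Moreover, $\mu_\lambda$ is the average over $\omega$ of the measures that put mass $b^{-|w|}$ at $x_{w\omega}(\lambda)$, $w\in\mathcal W$. By convexity of $\|\cdot\|_q^q$, we may fix $\omega$ and replace $\mu_\lambda$ by this discrete measure.

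Let $\mathcal G$ consist of the functions $\xi x_{w\omega}$, $w\in\mathcal W$, with $Q$ rescaled to $[0,1]$. Put two of them in the same atom of $\mathcal P_l$ if the longest common prefix $v$ of their words satisfies $l(v)\le l$. Since $l(\cdot)$ decreases strictly along branches, each atom of $\mathcal P_l$ contains at most $b$ atoms of $\mathcal P_{l-1}$. By (iii) and $|Q|\le1/n$, we have $\rho_v\asymp\rho_v(\lambda_Q)$ on $Q$. So (i) gives \eqref{e.trans}, with $A$ independent of $\xi$, $Q$ and $\omega$.

Apply Proposition~\ref{p.dec} to the subtree below $Q$ and to the functions $b^{-|w|}h(\cdot/\xi)$. In the first $n$ levels of this subtree, each branch has at most $(1-\gamma+\eps)n+O(\log n)$ cells with one child. Also $\sum_{w\in\mathcal W}b^{-q|w|}\le\max_{w\in\mathcal W}b^{-\kappa|w|}$. Hence
$$
\int\|\mu_\lambda*h\|_q^q\,d\nu_Q\lesssim\Big(e^{\eps n}\,b^{(1-\gamma+\eps)n-(1-\eps)n+O(\log n)}\Big)^\kappa\|h\|_q^q.
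$$
As $b\ge M^s$ and $M>e$, this proves \eqref{e.smooth}.

By Frostman's lemma, $K$ carries a probability measure $\eta$ with $\eta(U)\lesssim|U|^{t-\eps}$ for all intervals $U$. Let $\xi_j=(1+\beta)^{j/2}$. Choose a Schwartz function $\psi$ with $\hat\psi$ real and supported in $[1,1+\beta]$, and with $\sum_{j\in\Z}\hat\psi(\xi/\xi_j)=1$ for $\xi>0$. Put $\eta_j=\eta*(\xi_j\psi(\xi_j\,\cdot))$. Then $\|\eta_j\|_1\lesssim1$ and $\|\eta_j\|_\infty\lesssim\xi_j^{1-t+\eps}$, so that $\|\eta_j\|_q^q\lesssim\xi_j^{(1-t+\eps)\kappa}$.

By \eqref{e.smooth} and the choice of $\eps$, the integrals $\int\|\mu_\lambda*\eta_j\|_q^q\,d\nu$ decay geometrically. Thus $\sum_{j\ge0}\|\mu_\lambda*\eta_j\|_q<\infty$ for $\nu$-almost every $\lambda$. Since $\eta-2\,\mathrm{Re}\sum_{j\ge0}\eta_j$ is a Schwartz function, $\mu_\lambda*\eta$ has a density in $L^q$ for these $\lambda$. This probability measure is supported on $C_\lambda+K$, which contradicts $\nu(E)=1$.
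\end{proof}

\section{The Examples}\label{s.examples}

\subsection{A Perturbation Scheme}

In all the examples we start from a homogeneous family and translate its pieces slightly at a sparse sequence of levels.

The data are $s,t,v\in(0,1)$ and a small $\eps>0$. Choose an integer $b\ge3^{1/\eps}$ so large that $\lambda_0=b^{-1/s}$ satisfies $b\lambda_0\le1/100$, and let $J=(\lambda_0^{1+\eps},\lambda_0)$. For a finite or infinite word $w$ over $\{0,\dots,b-1\}$, put $a_w(\lambda)=\sum_{j\ge0}w_j\lambda^j$. The infinite words give a homogeneous Cantor set $A_\lambda\subset[0,2b]$. Its dimension $\log b/\log(1/\lambda)$ lies between $s/(1+\eps)$ and $s$, and has positive derivative.

The construction runs in stages $i=1,2,\dots$. At stage $i$ we choose a large integer $n$ and, suppressing the index $i$, put
$$
\delta=\lambda_0^n,\qquad\rho=\delta^t,\qquad m=\lceil vn\rceil,\qquad\sigma=\delta^{v+\eps}.
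$$
Thus $b^n=\delta^{-s}$ and $\lambda^m\gtrsim\sigma$. We then choose a real number $\vartheta$ (zero unless stated otherwise) and, for each word $w$ of length $m$, a smooth function $e_w$ on $J$. Implied constants may depend on the data, on $i$ and on the earlier stages, but not on $n$. So any quantity that is $\lesssim\delta^c$ with $c>0$ can be made as small as we wish, and we always take $n$ large enough for this. Define
$$
\pi_\omega=a_\omega+\sum_ie_{\omega|m_i},\qquad C_\lambda=\{\pi_\omega(\lambda)\}_\omega,\qquad K=[1,2]\cap\bigcap_i\big(\vartheta_i+\rho_i\Z+[0,\delta_i]\big).
$$
If the $n_i$ grow fast enough, then $\dimH K=t$ for any choice of the $\vartheta_i$. This is the standard computation in \cite[Examples~4.6 and~4.7]{Fal}.

\begin{lemma}\label{l.pert}
Let $r>1$ and $c>0$. Suppose that at each stage there are $\eta,\ell\in(0,1)$ such that
$$
|e_w^{(j)}|\lesssim\eta\,\ell^{-j}\quad(0\le j\le\lceil r\rceil),\qquad\eta\le\delta^c\min(\ell,\sigma)^r.
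$$
Then $\{C_\lambda\}$ is a $C^r$ family with $\dimH C_\lambda=\dimH A_\lambda$. If also $\eta\le\delta^c\ell\sigma$ at each stage, then the family is tame.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,2b]$ and supported in $[-b,3b]$. The points $a_w$ with $|w|=m$ are $50b\lambda^m$-separated, so the terms of
$$
G_i(x,\lambda)=\sum_{|w|=m}e_w(\lambda)\,\chi\big(\lambda^{-m}(x-a_w(\lambda))\big)
$$
have disjoint supports. The derivatives of $G_i$ of order $j\le\lceil r\rceil$ are $\lesssim\eta\min(\ell,\sigma)^{-j}$, and by interpolation $\|G_i\|_{C^r}\lesssim\delta^c$. Hence $g_\lambda(x)=x+\sum_iG_i(x,\lambda)$ is jointly $C^r$ and as close to the identity as we wish. We have $C_\lambda=g_\lambda(A_\lambda)$, and conjugating the map that defines $A_\lambda$ by $g_\lambda$ proves the first claim.

For the second, write $\pi_\omega-\pi_{\tilde\omega}=(a_\omega-a_{\tilde\omega})(1+u_{\omega,\tilde\omega})$. If $\omega$ and $\tilde\omega$ first differ at position $k$, then $|a_\omega-a_{\tilde\omega}|\ge\lambda^k/2$, and the logarithmic derivative of $a_\omega-a_{\tilde\omega}$ is $O(k+1)$. Only the stages with $m>k$ contribute to $u_{\omega,\tilde\omega}$, and each contribution has $C^1$ norm $\lesssim m\eta/(\ell\sigma)\le m\delta^c$. So $u_{\omega,\tilde\omega}\to0$ in $C^1(J)$, uniformly as $k\to\infty$. Tameness now follows from
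\[
D_{\omega,\tilde\omega}=-\log\lambda+\log(1+u_{S\omega,S\tilde\omega})-\log(1+u_{\omega,\tilde\omega}).\qedhere
\]
\end{proof}

We fix some notation for a single stage. For $|w|=m$, let $p_w$ be $a_w$ plus the corrections from the earlier stages. Let
$$
F_\lambda=\Big\{\sum_{m\le j<n}\omega_j\lambda^j:\ \omega_j\in\{0,\dots,b-1\}\Big\},\qquad\#F_\lambda=b^{n-m}\asymp\delta^{-s(1-v)}.
$$
We may assume that the later corrections add up to at most $\delta$. Then
\begin{equation}\label{e.cover}
C_\lambda\subset Y_\lambda+[-3b\delta,3b\delta],\quad\text{where }Y_\lambda=\{p_w(\lambda)+e_w(\lambda):|w|=m\}+F_\lambda.
\end{equation}
The functions $\pi_\omega$ are uniformly Lipschitz. So if $Y_{\lambda_*}$ meets at most $Z$ residue classes modulo $\rho$, then
\begin{equation}\label{e.leb}
\Leb(C_\lambda+K)\lesssim Z\delta/\rho\qquad\text{for }|\lambda-\lambda_*|\le\delta.
\end{equation}

Next, let $\Delta(\lambda)=\sum_{j\ge k}c_j\lambda^j$, where $1\le k\le n$, the $c_j$ are integers with $|c_j|<b$, and $c_k\ne0$. Since $b\lambda_0\le1/100$, we have $|\Delta|\lesssim\lambda_0^k$ and $|\Delta'|\ge\lambda^k\ge\delta^\eps\lambda_0^k$ on $J$. Therefore, for $y\in\R$ and $0<\eta\le\rho$,
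\begin{equation}\label{e.sublevel}
\Leb\{\lambda\in J:\dist(\Delta(\lambda),y+\rho\Z)\le\eta\}\lesssim\delta^{-\eps}\eta\,(\lambda_0^{-k}+\rho^{-1}).
\end{equation}

Finally, divide $J$ into \emph{windows} of length between $\sigma$ and $2\sigma$. Let $J_i$ be the union of their central subintervals of relative length $1-2^{-i}$. Let $\zeta$ be a smooth function that equals $1$ on $J_i$, vanishes near the endpoints of the windows, and satisfies $|\zeta^{(j)}|\lesssim\sigma^{-j}$.

\subsection{Proof of Theorem~\ref{t.sharp}}

We use the mass transference principle of Beresnevich and Velani \cite{BV} in the following form. If $r_k\to0$, $0<\gamma<1$, and $\limsup_kB(x_k,r_k^\gamma)$ has full measure in $J$, then $J\cap\limsup_kB(x_k,r_k)$ has Hausdorff dimension at least $\gamma$. In view of \eqref{e.leb}, it thus suffices to find $c>0$ and, at each stage, a finite set $X\subset J$ such that
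\begin{itemize}
\item[(X1)] the $\delta^\gamma$-neighborhood of $X$ covers $J$ up to a set of measure at most $2^{-i}$;
\item[(X2)] for $\lambda_*\in X$, the set $Y_{\lambda_*}$ meets $\lesssim\delta^c\rho/\delta$ residue classes modulo $\rho$.
\end{itemize}

\begin{proof}[Proof in case {\rm (a)}]
The idea is that, modulo $\rho$, the set $F_\lambda$ is an approximate group which is very dense but still has small $\delta$-neighborhood. Tiny translations move all the points $p_w$ into a few of its cosets.

Put $v=1-\theta+\kappa$, $\eta=\delta^{1-s\kappa}$ and $\ell=\delta^\gamma$. Here $\kappa>0$, and then $\eps<s(1-s)\kappa/3$, are so small that
$$
r\max(\gamma,v+\eps)<1-s\kappa,\qquad\gamma+v+\eps<1-s\kappa.
$$
These are the two conditions on $\eta$ in Lemma~\ref{l.pert}. Note that $\eta\,\#F_\lambda\asymp\rho$.

Let $W(\lambda)$ be the number of pairs of points of $F_\lambda$ that are within $\eta$ of each other modulo $\rho$. Sorting the pairs by their first differing digit and using \eqref{e.sublevel}, we find
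$$
\int_J\frac{W(\lambda)}{\#F_\lambda}\,d\lambda\lesssim1+\delta^{-\eps}\sum_{m\le k<n}b^{n-k}\Big(\min(1,\eta\lambda_0^{-k})+\frac\eta\rho\Big)\lesssim\delta^{-\eps}\Big(\frac\eta\delta\Big)^s=\delta^{-\eps-s^2\kappa}.
$$
So $W(\lambda)\le\delta^{-2\eps-s^2\kappa}\,\#F_\lambda$ outside a set of measure $\lesssim\delta^\eps$. Let $X$ be a maximal $\ell$-separated set of parameters that satisfy this inequality. Then (X1) holds.

Fix $\lambda_*\in X$, write $F=F_{\lambda_*}$, and let $G$ be the image of $F+[-\eta/2,\eta/2]$ in $\R/\rho\Z$. By the Cauchy--Schwarz inequality,
$$
\Leb(G)\ge\eta\,(\#F)^2/W(\lambda_*)\gtrsim\rho\,\delta^{2\eps+s^2\kappa}.
$$
Following Ruzsa's covering argument, take a maximal set $T\subset\R/\rho\Z$ for which the translates $y+G$, $y\in T$, are disjoint. Then $\#T\lesssim\delta^{-2\eps-s^2\kappa}$ and $T+G-G=\R/\rho\Z$. So for each $w$ we can choose a value $e_w(\lambda_*)\in[-\eta,\eta]$ with
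$$
p_w(\lambda_*)+e_w(\lambda_*)\in T+F-F\pmod\rho.
$$
Interpolate these values by bump functions of radius $\ell/2$ centered at the points of $X$. Then Lemma~\ref{l.pert} applies.

Modulo $\rho$, the set $Y_{\lambda_*}$ lies in $T+F+F-F$. Counting digits gives $\#(F+F-F)\le3^n\,\#F\le\delta^{-\eps}\,\#F$. Hence (X2) holds with $c=s(1-s)\kappa-3\eps$.
\end{proof}

\begin{proof}[Proof in case {\rm (b)}]
Here we make the relative velocities of the pieces commensurable. Put $v=1-\theta+2\kappa$, where $\kappa$ and $\eps$ are so small that
$$
t>2(v+\eps)+\kappa,\qquad t-v-\eps-\kappa>\gamma.
$$
This is possible because $t>2(1-\theta)$ and $t-1+\theta=(1-s)\theta$.

Let $m'=\lceil\kappa n\rceil$ and $y_w=\sum_{m'\le j<m}w_j\lambda^j$. Then $p_w-y_w$ depends only on the first $m'$ digits of $w$, and $|y_w''|\lesssim\delta^{\kappa/2}$. On each window, choose an affine function $P_w$ as follows. Its slope is the element of $\delta^\kappa\sigma\Z$ closest to $y_w'$ at the center. Its constant term lies in $\rho\Z$ and makes $|P_w-y_w|\le\rho$ at the center. Put $e_w=\zeta\cdot(P_w-y_w)$. As $\rho\le\delta^\kappa\sigma^2$, Lemma~\ref{l.pert} applies with $r=2$, $\ell=\sigma$ and $\eta=\delta^{\kappa/2}\sigma^2$.

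Let $X=J_i\cap\rho\,\delta^{-\kappa}\sigma^{-1}\Z$. The step of this progression is much smaller than both $\sigma$ and $\delta^\gamma$, which gives (X1). For $\lambda_*\in X$ we have $y_w(\lambda_*)+e_w(\lambda_*)=P_w(\lambda_*)\in\rho\Z$. So $Y_{\lambda_*}$ meets at most $b^{m'}b^{n-m}\asymp\delta^{s\kappa}\rho/\delta$ residue classes, which is (X2).
\end{proof}

\subsection{Proof of Theorem~\ref{t.holder}}

Below $C^2$ we can hold nearby pieces at fixed distances from one another for most parameters.

\begin{proof}[Proof of Theorem~\ref{t.holder}]
Let $r=1+\alpha$ and take any $s\in(0,1)$. Choose $\kappa>0$ with $6r\kappa<(2-r)(1-s)$, then $t$ with $0<s+t-1<s\kappa$, and then $\eps\le(1-s)\kappa$ with $s/(1+\eps)+t>1$. The last inequality guarantees \eqref{e.sum}. Put $v=t/2$.

Let $m'=\lceil(v-\kappa)n\rceil$ and $y_w=\sum_{m'\le j<m}w_j\lambda^j$. The first two derivatives of $y_w$ are $\lesssim\delta^{v-2\kappa}$. Let $\psi$ be a smooth $1$-periodic function with $\psi(y)=y$ for $|y|\le\frac12-\delta^\kappa$ and $|\psi^{(j)}|\lesssim\delta^{-j\kappa}$, and put
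$$
e_w=-\rho\,\psi(y_w/\rho).
$$
Then $|e_w^{(j)}|\lesssim\eta\ell^{-j}$ for $j\le2$, with $\eta=\rho=\delta^{2v}$ and $\ell=\delta^{v+3\kappa}\le\sigma$. Since $r(v+3\kappa)<2v$, Lemma~\ref{l.pert} gives a $C^r$ family that satisfies \eqref{e.der}.

Call $w$ bad for $\lambda$ if $y_w(\lambda)$ is within $\rho\delta^\kappa$ of $\rho(\Z+\frac12)$. This never happens if $y_w\equiv0$. Otherwise, by \eqref{e.sublevel} and $\lambda_0^m\ge\rho$, it happens on a set of measure $\lesssim\delta^{\kappa-\eps}\le\delta^{s\kappa}$. If $w$ is not bad, then $y_w+e_w\in\rho\Z$, so the class of $p_w+e_w$ modulo $\rho$ depends only on the first $m'$ digits of $w$. By \eqref{e.leb},
$$
\int_J\Leb(C_\lambda+K)\,d\lambda\lesssim\big(b^{m'}+\delta^{s\kappa}b^m\big)\,b^{n-m}\,\frac\delta\rho\lesssim\delta^{s\kappa-(s+t-1)}.
$$
This holds at every stage, so the integral vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{t.interval}}

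Taking logarithms turns translations into dilations. We arrange that, for almost every $\lambda$, a dense set of dilations puts all pieces of level $m$ in the same position modulo $\rho$. We need Sprind\v zuk's theorem \cite{Sp} in its simultaneous form: for almost every $\lambda$ and every $u>1/r$, there is $c(\lambda,u)>0$ such that
\begin{equation}\label{e.spr}
\max_{1\le j\le r}\dist(N\lambda^j,\Z)\ge c(\lambda,u)\,N^{-u}\qquad\text{for all integers }N\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.interval}]
Put $s=1/(4r)$, $\kappa=1/(8r)$ and $v=\kappa/(10(r+1))$. Choose $t$ with $0<s+t-1<sv$, and $\eps\le v$ with $s/(1+\eps)+t>1$. Let $(y_i)$ be a sequence in which every positive rational occurs infinitely often. At stage $i$, put $D=\lceil\sigma^{-r-1}\rceil$. Our choices give
\begin{equation}\label{e.choices}
D\le\rho^{-\kappa/2},\qquad\rho^{1+1/(2r)}\le\delta.
\end{equation}

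We have $\|p_w\|_{C^{r+1}}\lesssim1$. On each window, take the Taylor polynomial of degree $r$ of $p_w$ at the center, and round its coefficients in the basis $1,\lambda,\dots,\lambda^r$ to $D^{-1}\Z$. Call the result $P_w$, and put $e_w=\zeta\cdot(P_w-p_w)$. Lemma~\ref{l.pert} applies with $\ell=\sigma$ and $\eta=\sigma^{r+1}$. On each component of $J_i$, the function $D(p_w+e_w)=DP_w$ is an integer polynomial of degree at most $r$ with coefficients $\lesssim D$.

For $\lambda\in J$, let $N=N_i(\lambda)$ be the least positive integer with
$$
\max_{1\le j\le r}\dist(N\lambda^j,\Z)\le\rho^{(1-\kappa)/r}.
$$
By Dirichlet's theorem, $N\le\rho^{-(1-\kappa)}$. Let $z=z_i(\lambda)=kND\rho$ be the least multiple of $ND\rho$ that exceeds $y_i$. By \eqref{e.choices}, $|z_i(\lambda)-y_i|\le\rho^{\kappa/2}$. So for every $\lambda$, each tail of the sequence $(z_i(\lambda))$ is dense in $(0,\infty)$.

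For almost every $\lambda$ and all large $i$, we have $\lambda\in J_i$ by the Borel--Cantelli lemma, and $N\ge\rho^{-(1-2\kappa)}$ by \eqref{e.spr}. Then $kD=z/(N\rho)\lesssim\rho^{-2\kappa}$, and hence
$$
\dist\big(zP_w(\lambda)/\rho,\Z\big)\lesssim kD\,\rho^{(1-\kappa)/r}\lesssim\rho^{1/r-3\kappa}=\rho^{5/(8r)}.
$$
By \eqref{e.choices}, each $zP_w(\lambda)$ is within $\delta$ of $\rho\Z$. Also $z\in\rho\Z$. So \eqref{e.cover} gives
\begin{equation}\label{e.dilate}
z_i(\lambda)\,(1+C_\lambda)\subset U_i(\lambda):=\rho\Z+zF_\lambda+(3bz+1)[-\delta,\delta].
\end{equation}

The sets $U_i(\lambda)$ are defined for all $\lambda\in J$, and depend neither on $\vartheta_i$ nor on the later stages. For fixed $\lambda$, the proportion of $\vartheta\in[0,\rho)$ for which $U_i(\lambda)$ meets $\vartheta+\rho\Z+[0,\delta]$ is
$$
\lesssim\#F_\lambda\cdot\delta/\rho\asymp\delta^{sv-(s+t-1)}.
$$
By Fubini's theorem we can choose $\vartheta_i$ so that this happens only for $\lambda$ in a set of measure at most $2^{-i}$. By the Borel--Cantelli lemma and \eqref{e.dilate}, for almost every $\lambda$ and all large $i$,
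$$
z_i(\lambda)\,(1+C_\lambda)\cap K=\emptyset.
$$

Now put $\tilde C_\lambda=-\log(1+C_\lambda)$ and $\tilde K=\log K$. On the convex hull of $C_\lambda$, the derivative of $\log(1+x)$ varies by a factor of at most $5b$, while $|\Phi_\lambda'|\ge50b$. So the conjugated maps are still expanding, and $\{\tilde C_\lambda\}$ is a $C^r$ family. Dimensions are unchanged, so \eqref{e.der} and \eqref{e.sum} hold for $\{\tilde C_\lambda\}$ and $\tilde K$. For almost every $\lambda$, the points $\log z_i(\lambda)$ with $i$ large are dense in $\R$ and lie outside $\tilde C_\lambda+\tilde K$. This sum therefore contains no interval, and by Theorem~\ref{t.main} it has positive Lebesgue measure for almost every $\lambda$.
\end{proof}

\end{document}
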